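\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Num}{\mathrm{Num}}
\newcommand{\Vn}{V_{\mathrm{num}}}
\newcommand{\res}{\mathrm{res}}

\title{Disjoint $(-2)$-spheres in Four-manifolds and\\ Numerical Godeaux Surfaces in all Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

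\begin{abstract}
Chen and Shin showed that a complex numerical Godeaux surface carries at most six disjoint $(-2)$-curves. We prove that this bound is topological, and we extend it to all Betti numbers. If a closed oriented topological $4$-manifold contains $k\ge2$ disjoint locally flat $(-2)$-spheres orthogonal to a characteristic class, then $k\le 2\lfloor b_2/2\rfloor-2$. The only possible exceptions have $(b_2,k)=(9,7)$ or $(11,9)$ and noncyclic $2$-primary torsion of order at least $8$ in $H_1$. The bound is attained for every $b_2\ge4$. We also determine the largest number of disjoint $(-2)$-curves on a numerical Godeaux surface in every characteristic: it is eight in characteristic $2$ and six otherwise. Finally, we answer a question of Jo and Park by showing that no symplectic $\QQ$-homology projective plane has singularity type $D_4+4A_1$.
\end{abstract}

\section{Introduction}

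A complex numerical Godeaux surface is a smooth minimal surface of general type with $p_g=0$ and $K^2=1$. It has $b_2=9$, and its first homology group is cyclic of order at most $5$ (see \cite{Reid}). For a smooth projective surface $Y$, let $\mu(Y)$ be the largest number of pairwise disjoint $(-2)$-curves on $Y$.

Complex surfaces with $p_g=0$ and $\mu\ge b_2-2$ were studied by Dolgachev, Mendes Lopes and Pardini \cite{DMP,MP} and by Keum \cite{Keum}, using binary codes, the classification of surfaces and Miyaoka's inequality \cite{Miyaoka}. For a numerical Godeaux surface that inequality allows seven curves. Chen and Shin \cite[Theorem~1.1]{CS} proved that $\mu\le6$, and six is attained \cite{Frapporti,RGR}. Their proof uses Debarre's inequality and the Albanese fibration of surfaces with $p_g=q=1$ and $K^2=2$.

There are related results outside algebraic geometry. Ruberman and Starkston \cite{RS} showed that the Fano plane cannot be realized by locally flat spheres in $\CP^2$; blowing up a realization would give seven disjoint spheres of square $-2$ in a manifold with $b_2=8$. Jo and Park \cite{JP} studied ADE configurations of rank $b_2-1$ in symplectic $4$-manifolds with $b_1=0$.

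By a \emph{$(-2)$-sphere} we mean a locally flat embedded $2$-sphere of self-intersection $-2$. A class $K\in H^2(M,\ZZ)$ is \emph{characteristic} if $K\cdot D$ and $D^2$ have the same parity for all $D\in H^2(M,\ZZ)$. Our main result needs no complex, symplectic or smooth structure.

\begin{thm}\label{thm:main}
Let $M$ be a closed connected oriented topological $4$-manifold, and let $T$ be the $2$-primary torsion subgroup of $H_1(M,\ZZ)$. Assume that $M$ contains $k\ge2$ pairwise disjoint $(-2)$-spheres, all orthogonal to one characteristic class. Then
\[
k\le 2\left\lfloor \frac{b_2(M)}{2}\right\rfloor-2,
\]
except possibly when $(b_2(M),k)$ is $(9,7)$ or $(11,9)$ and $T$ is noncyclic of order at least $8$.
\end{thm}

In particular, $k\le6$ on every manifold with the homology of a numerical Godeaux surface. Taking $K$ to be the canonical class, we recover the theorem of Chen and Shin. We also obtain the bound six for symplectic $(-2)$-spheres and for Lagrangian spheres, with respect to any symplectic form on such a manifold.

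\begin{rem}
The bound is attained for every $b_2\ge4$. In each of $n$ fibres of $\PP^1\times\PP^1\to\PP^1$, blow up a point and then the node of the resulting fibre. This gives $b_2=2n+2$ and $k=2n$. One further general blow-up gives $b_2=2n+3$.

We do not know whether the two exceptional cases occur, so the theorem falls short of a bound free of any condition on $T$. The inequality $k\le b_2-2$ has no exceptions.
\end{rem}

The proof rests on an inequality for the weights in the binary code of the spheres (Proposition~\ref{prop:even}). It is a branched cover inequality in the tradition of \cite{HS,Rokhlin,RS}, but it holds for arbitrary $H_1(M,\ZZ)$. It leaves only two codes, which we treat by means of triple cup products on a cyclic cover.

We next turn to an algebraically closed field of arbitrary characteristic. There a \emph{numerical Godeaux surface} means a smooth minimal surface of general type with $K^2=\chi(\O)=1$ and $b_1=0$. Over $\CC$ this agrees with the definition above.

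\begin{thm}\label{thm:char}
Let $\Bbbk$ be an algebraically closed field. The maximum of $\mu(Y)$ over all numerical Godeaux surfaces $Y$ over $\Bbbk$ is
\begin{enumerate}[\upshape (a)]
\item $6$, if $\operatorname{char}\Bbbk\ne2$;
\item $8$, if $\operatorname{char}\Bbbk=2$.
\end{enumerate}
In both cases it is attained by a surface with $p_g=h^1(\O)=0$.
\end{thm}

Finally, Jo and Park \cite[Theorem~1.4]{JP} showed that a singular symplectic $\QQ$-homology projective plane with only rational double points has either one of the $58$ singularity types of the algebraic classification \cite{HKO}, or type $D_4+4A_1$. They excluded the last type when the plane has trivial first homology mod $2$ \cite[Corollary~1.5]{JP}, and asked whether it exists in general \cite[Question~1.10]{JP}. Its resolution would contain seven disjoint $(-2)$-spheres and have $b_2=9$. We exclude it with no assumption on $H_1$.

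\begin{thm}\label{thm:D4}
A closed connected oriented topological $4$-manifold with $b_2\le9$ contains no configuration of $(-2)$-spheres of type $D_4+4A_1$ orthogonal to a characteristic class. Consequently, symplectic and algebraic $\QQ$-homology projective planes with only rational double points have the same singularity types.
\end{thm}

Section~2 collects the facts on codes that we need. Theorems~\ref{thm:main}, \ref{thm:char} and~\ref{thm:D4} are proved in Sections~3, 4 and~5.

\section{Preliminaries and notation}

Let $M$ and $T$ be as in Theorem~\ref{thm:main}. Write $b_i=b_i(M)$, and write $e$ for the Euler characteristic. The lattice $\Num(M):=H^2(M,\ZZ)/\text{torsion}$ is unimodular, so a sublattice of finite index has square determinant up to sign. The $2$-primary torsion of $H^2(M,\ZZ)$ is $\operatorname{Ext}(T,\ZZ)\cong T$.

Let $C_1,\dots,C_k$ be disjoint $(-2)$-spheres in $M$. We orient them and use the same symbols for their Poincar\'e duals. They have tubular neighbourhoods \cite[Section~9.3]{FQ}, and we let $W$ be the complement of the interiors of these. Each component of $\partial W$ is a copy of $\RP^3$, whose fundamental group is generated by a meridian.

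For $x\in\FF_2^k$ put $I_x=\{i\mid x_i=1\}$, $|x|=|I_x|$ and $C_x=\sum_{i\in I_x}C_i$. Following \cite{MP,CS}, consider the codes
\[
V=\{x\mid C_x\in 2H^2(M,\ZZ)\}\ \subset\ \Vn=\{x\mid [C_x]\in2\Num(M)\}.
\]
We also put $\Vn(x)=\{y\in\Vn\mid I_y\subset I_x\}$. The Thom isomorphism gives an exact sequence
\begin{equation}\label{eq:gysin}
0\to H^1(M,\FF_2)\to H^1(W,\FF_2)\xrightarrow{\res}\FF_2^k\to H^2(M,\FF_2)\to H^2(W,\FF_2),
\end{equation}
where $\res$ is evaluation on the meridians and the next map is $x\mapsto C_x$. Thus $V$ is the image of $\res$.

\begin{lem}\label{lem:codes}
\begin{enumerate}[\upshape (a)]
\item $\dim\Vn\ge k-b_2/2$.
\item $\dim\Vn/V\le\dim T/2T$.
\item If the $C_i$ are orthogonal to a characteristic class, then $4$ divides $|x|$ for all $x\in\Vn$.
\item $\sum_i x_iy_iz_i=0$ in $\FF_2$ for all $x,y,z\in V$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The $C_i$ span an isotropic subspace of the nondegenerate space $\Num(M)/2\Num(M)$.

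(b) The map $x\mapsto C_x$ embeds $\Vn/V$ in the kernel of $H^2(M,\ZZ)\otimes\FF_2\to\Num(M)\otimes\FF_2$. This kernel is isomorphic to $T/2T$.

(c) If $[C_x]=2D$, then $K\cdot D=0$. Hence $D^2=-|x|/2$ is even.

(d) Write $x,y,z$ as the images under $\res$ of classes $\xi,\eta,\zeta$. The generator of $H^1(\RP^3,\FF_2)$ has nonzero cube, so the sum equals $\langle\xi\eta\zeta,[\partial W]\rangle$. This vanishes because $[\partial W]$ is zero in $H_3(W,\FF_2)$.
\end{proof}

We use the following theorem of Pless and Sloane \cite{PS}. A binary code which is spanned by words of weight $4$, and whose weights are all divisible by $4$, becomes a direct sum of codes of the following kinds after the zero coordinates are deleted:
\begin{itemize}
\item $d_{2n}$ for $n\ge2$, of length $2n$ and dimension $n-1$;
\item $e_7$, the linear functions on $\FF_2^3\setminus\{0\}$, of length $7$ and dimension $3$;
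\item $e_8$, the affine functions on $\FF_2^3$, of length $8$ and dimension $4$.
\end{itemize}
The code $e_8$ contains a copy of $e_7$. Three independent linear functions on $\FF_2^3$ equal $1$ simultaneously at exactly one point. Hence
\begin{equation}\label{eq:fano}
\textstyle\sum_i x_iy_iz_i=1\quad\text{for every basis $x,y,z$ of $e_7$.}
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}

Throughout this section, $C_1,\dots,C_k$ are disjoint $(-2)$-spheres in $M$ orthogonal to a characteristic class.

\subsection{An inequality for numerically even sets}

A word of $\Vn$ need not define a double cover, and when it does, the cover may have large first Betti number. We therefore allow all characters which equal $-1$ on the relevant meridians, and select one with small first cohomology. The determinant computation below is borrowed from the group-theoretic proof of the principal ideal theorem (see \cite[Chapter~VI, \S7]{Neukirch}).

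\begin{lem}\label{lem:fox}
Let $G$ be a finitely generated group. Write its abelianization as $A=\ZZ^b\oplus A'\oplus A_2$, where $|A'|$ is odd and $A_2$ is a finite $2$-group. Let $E\cong(\ZZ/2\ZZ)^f$ be a subgroup of $A_2$, and let $\chi_0\colon E\to\{\pm1\}$ be a nontrivial character. Then $\chi_0$ has an extension $\chi\colon A_2\to\CC^*$ which, as a character of $G$, satisfies
\[
\dim H^1(G,\CC_\chi)\le b+f-1.
\]
\end{lem}

\begin{proof}
Choose $g_1,\dots,g_{b+f}\in G$ lifting bases of $\ZZ^b$ and $E$. Add elements $h_1,\dots,h_n$, with $n\ge1$, to obtain a generating set of $G$. Put $B=A'\oplus A_2/E$.

To each word in these generators which is trivial in $G$, assign its vector of exponent sums in $h_1,\dots,h_n$. These vectors form a subgroup of $\ZZ^n$ with finite quotient $B$. Choose such words $r_1,\dots,r_n$ whose vectors are a basis of this subgroup. Using Fox derivatives \cite{Fox}, set
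\[
J=\det\left(\partial r_i/\partial h_j\right)\in\ZZ[A].
\]

The $g_l$ are trivial in $B$, so the fundamental formula of Fox calculus gives
\[
\sum_j\frac{\partial r_i}{\partial h_j}(h_j-1)=0\quad\text{in }\ZZ[B].
\]
By Cramer's rule, the image of $J$ in $\ZZ[B]$ is annihilated by every $h_j-1$. It is therefore an integer multiple of $\sum_{h\in B}h$. Its augmentation is the determinant of the matrix of exponent sums, which is $\pm|B|$. So the image of $J$ is $\pm\sum_{h\in B}h$. Since $|A'|$ is odd, $J$ has nonzero image in $\FF_2[A_2/E]$.

Consider the ring
\[
\Lambda=\ZZ[A_2]/(a-\chi_0(a)\mid a\in E).
\]
We have $\Lambda/2\Lambda=\FF_2[A_2/E]$, so $J$ is nonzero in $\Lambda$. Moreover, $\Lambda$ is a free abelian group, and $\Lambda\otimes\CC$ is a product of copies of $\CC$ indexed by the extensions of $\chi_0$ to $A_2$. Hence $\chi(J)\ne0$ for some extension $\chi$.

A crossed homomorphism $\zeta\colon G\to\CC_\chi$ satisfies
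\[
\sum_l\chi\Big(\frac{\partial r_i}{\partial g_l}\Big)\zeta(g_l)+\sum_j\chi\Big(\frac{\partial r_i}{\partial h_j}\Big)\zeta(h_j)=0\qquad(1\le i\le n).
\]
As $\chi(J)\ne0$, it is determined by the $b+f$ values $\zeta(g_l)$. Since $\chi\ne1$, the coboundaries form a subspace of dimension one.
\end{proof}

For $0\ne x\in\Vn$, let $W_x$ be the exterior of the spheres $C_i$ with $i\in I_x$. By a \emph{tree of spheres} we mean a union of locally flat spheres which meet transversally and whose dual graph is a tree. A single sphere is allowed.

\begin{prop}\label{prop:even}
Let $0\ne x\in\Vn$ and $f=\dim\Vn(x)$.
\begin{enumerate}[\upshape (a)]
\item There is a character $\chi$ of $H_1(W_x,\ZZ)$ which equals $-1$ on each meridian, factors through a projection onto the $2$-primary torsion subgroup, and satisfies
\[
\dim H^2(W_x,\CC_\chi)\le b_2-2|x|+2f.
\]
\item Assume that $M\setminus\bigcup_{i\in I_x}C_i$ contains a disjoint union of trees of spheres, with $r$ spheres in total and nondegenerate intersection matrix. Then
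\[
r\le b_2-2|x|+2f.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) The pair $(M,W_x)$ gives an exact sequence
\[
H_2(M,\ZZ)\to\ZZ^{I_x}\to H_1(W_x,\ZZ)\to H_1(M,\ZZ)\to0,
\]
where the first map is $D\mapsto(D\cdot C_i)_i$. Its cokernel $E$ is the subgroup of $H_1(W_x,\ZZ)$ generated by the meridians. This group is killed by $2$, so $b_1(W_x)=b_1$.

A homomorphism $E\to\FF_2$ is a vector $y$ supported in $I_x$ such that $D\cdot C_y$ is even for all $D$. By unimodularity, $\operatorname{Hom}(E,\FF_2)=\Vn(x)$. Thus $E\cong(\ZZ/2\ZZ)^f$, and $x$ itself defines a character $\chi_0$ of $E$ equal to $-1$ on each meridian. Lemma~\ref{lem:fox}, applied to $\pi_1(W_x)$, gives an extension $\chi$ with
\[
h^1\le b_1+f-1,\qquad\text{where } h^j:=\dim H^j(W_x,\CC_\chi).
\]

The character $\chi$ is nontrivial on every boundary component $\RP^3$, so $H^*(\partial W_x,\CC_\chi)=0$. Poincar\'e duality and complex conjugation then give $h^3=h^1$ and $h^4=h^0=0$. Therefore
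\[
h^2=e(W_x)+2h^1\le(2-2b_1+b_2-2|x|)+2(b_1+f-1)=b_2-2|x|+2f.
\]

(b) We may assume that the trees lie in the interior of $W_x$. Each of them is simply connected, so $\CC_\chi$ is trivial near their union. The $r$ spheres thus define classes in $H_2(W_x,\CC_\chi)$ whose Hermitian intersection matrix is their ordinary intersection matrix. These classes are linearly independent, so $r\le h^2$.
\end{proof}

Applying (b) to the spheres $C_i$ with $i\notin I_x$, we obtain
\begin{equation}\label{eq:weight}
|x|\le b_2-k+2\dim\Vn(x)\qquad\text{for all }0\ne x\in\Vn.
\end{equation}

\subsection{Binary codes}

From now on, assume that $k\ge2$ and $k>2\lfloor b_2/2\rfloor-2$.

\begin{prop}\label{prop:code}
The pair $(b_2,k)$ is $(9,7)$ or $(11,9)$. Moreover, $\Vn$ has dimension $(k-1)/2$ and contains a copy of $e_7$.
\end{prop}

\begin{proof}
Either $b_2\le k+1$, or $b_2=k+2$ and $k$ is odd. In both cases $b_2<2k$, so $\Vn\ne0$ by Lemma~\ref{lem:codes}(a).

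Call a nonzero word $x\in\Vn$ \emph{minimal} if $\dim\Vn(x)=1$. Any other nonzero word is a sum of two words of smaller weight, so the minimal words span $\Vn$. For a minimal word $x$, Lemma~\ref{lem:codes}(c) and \eqref{eq:weight} give
\[
4\le|x|\le b_2-k+2\le4.
\]
Hence $b_2=k+2$, $k$ is odd, and $\Vn$ is spanned by words of weight $4$. It is therefore a direct sum of codes $d_{2n}$, $e_7$, $e_8$.

Suppose that $x$ and $y$ are words of weight $4$ in different summands. Then $\Vn(x+y)=\langle x,y\rangle$, and \eqref{eq:weight} gives $8\le2+4$, which is false. So there is only one summand.

By Lemma~\ref{lem:codes}(a), its dimension is at least $(k-1)/2$. Equivalently, $k\le2\dim\Vn+1$. For $d_{2n}$ this would give $2n\le k\le2n-1$. For $e_7$ it gives $k=7$. For $e_8$ it gives $k=9$, because $k$ is odd.
\end{proof}

\subsection{Cyclic covers and a contradiction}

It remains to show that $T$ is neither cyclic nor isomorphic to $(\ZZ/2\ZZ)^2$. Fix a copy $F\subset\Vn$ of $e_7$.

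\begin{prop}\label{prop:cyclic}
The group $T$ is neither trivial nor cyclic.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:codes}(d) and \eqref{eq:fano}, we have $V\ne\Vn$. Hence $T\ne0$ by Lemma~\ref{lem:codes}(b). Suppose that $T$ is cyclic, of order $d$. Then
\[
\dim V=\dim\Vn-1=\frac{k-3}{2},\qquad \dim H^2(M,\FF_2)=b_2+2=k+4.
\]
A projection $H_1(M,\ZZ)\to T$ defines a connected unramified cyclic cover $p\colon M'\to M$ of degree $d$. The $C_i$ lift to $dk$ disjoint $(-2)$-spheres with exterior $W'=p^{-1}(W)$. Let $V'\subset\FF_2^{dk}$ be the image of $\res$ for $W'$.

The $2$-primary torsion of $H^2(M,\ZZ)$ is pulled back from the classifying space of $T$, so $p^*$ kills it. Torsion classes of odd order are divisible by $2$. Therefore
\begin{equation}\label{eq:pull}
p^*\Vn\subset V'.
\end{equation}

\emph{Step 1. The space $N:=\Ker\big(H^2(W,\FF_2)\to H^2(\partial W,\FF_2)\big)$ has dimension one.}

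Let $\Gamma\subset H^2(M,\FF_2)$ be the span of the $C_i$. It is isotropic, of dimension $k-\dim V=(k+3)/2$. The space $N$ is the image of
\[
H^2(W,\partial W;\FF_2)\cong H^2\big(M,\textstyle\bigcup C_i;\FF_2\big)\to H^2(M,\FF_2)\to H^2(W,\FF_2).
\]
The first arrow has image $\Gamma^\perp$, and the second has kernel $\Gamma$ by \eqref{eq:gysin}. Thus $N\cong\Gamma^\perp/\Gamma$, which has dimension $(k+4)-(k+3)=1$.

\smallskip
\emph{Step 2. The image of the transfer $H^1(W',\FF_2)\to H^1(W,\FF_2)$ has codimension at most one.}

For $1\le j\le d$, regard $R_j=\FF_2[u]/(u^j)$ as a local system on $W$, with a generator of $T$ acting by $1+u$. Since $d$ is a power of $2$, we have $R_d=\FF_2[T]$. So $H^1(W',\FF_2)=H^1(W,R_d)$, and the transfer is induced by $R_d\to R_1=\FF_2$. Let $P_j$ be the image of $H^1(W,R_j)$ in $H^1(W,\FF_2)$.

For $j<d$, the sequence $0\to\FF_2\xrightarrow{u^j}R_{j+1}\to R_j\to0$ has a connecting map
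\[
\delta_j\colon H^1(W,R_j)\to H^2(W,\FF_2).
\]
Its kernel consists of the classes which lift to $H^1(W,R_{j+1})$. The cover $p$ is trivial over $\partial W$, so the sequence splits there. Hence $\delta_j$ takes values in $N$. Multiplication by $u$ defines maps $R_j\to R_{j+1}$, and naturality gives $\delta_{j+1}(u\beta)=\delta_j(\beta)$ whenever $j+1<d$.

If all $\delta_j$ vanish, then $P_d=P_1$. Otherwise let $m$ be the least index with $\delta_m\ne0$, and choose $\beta$ with $\delta_m(\beta)\ne0$. Then $P_m=P_1$, and $P_{m+1}$ has codimension at most one by Step~1.

For $m<j<d$, the class $u^{j-m}\beta\in H^1(W,R_j)$ maps to zero in $H^1(W,\FF_2)$, and $\delta_j$ sends it to the generator of $N$. By adding it if necessary, we can move any class of $H^1(W,R_j)$ into $\Ker\,\delta_j$ without changing its image in $P_j$. Thus $P_{j+1}=P_j$, and so $P_d=P_{m+1}$.

\smallskip
\emph{Step 3. The contradiction.}

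By Step~2, $\res(P_d)$ has codimension at most one in $V$, hence at most two in $\Vn$. Since $\dim F=3$, it contains a nonzero word $x\in F$. This means that there is $x'\in V'$ such that each $x_i$ is the sum of the coordinates of $x'$ at the $d$ spheres above $C_i$.

Complete $x$ to a basis $x,y,z$ of $F$. By \eqref{eq:pull}, the words $p^*y$ and $p^*z$ lie in $V'$. Lemma~\ref{lem:codes}(d), applied to $M'$, gives
\[
0=\sum_{l=1}^{dk}x'_l\,(p^*y)_l\,(p^*z)_l=\sum_{i=1}^kx_iy_iz_i.
\]
This contradicts \eqref{eq:fano}.
\end{proof}

The last case uses a discriminant argument modelled on \cite[Section~3]{CS}. Suppose that $T\cong(\ZZ/2\ZZ)^2$. By Lemma~\ref{lem:codes}(b), there is a nonzero word $x\in F\cap V$. It has $|x|=4$ and $\dim\Vn(x)=1$. So the meridians generate a subgroup $E$ of order $2$ in $H_1(W_x,\ZZ)$.

Since $x\in V$, some homomorphism $H_1(W_x,\ZZ)\to\FF_2$ is nonzero on $E$. Hence $H_1(W_x,\ZZ)\cong E\oplus H_1(M,\ZZ)$, and its $2$-primary torsion has exponent $2$. The character $\chi$ of Proposition~\ref{prop:even}(a) therefore takes values in $\{\pm1\}$. It defines a double cover $\pi\colon Z\to M$ branched along the four spheres indexed by $I_x$. Here $Z$ is a closed oriented $4$-manifold, and
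\[
b_2(Z)=b_2+\dim H^2(W_x,\CC_\chi)\le b_2+(b_2-6)=b_2+k-4.
\]

Each of the other $k-4$ spheres $C_j$ has two disjoint lifts $C_j'$ and $C_j''$. The classes $C_j'-C_j''$ have square $-4$, and they are orthogonal to each other and to $\pi^*\Num(M)$. Together with $\pi^*\Num(M)$, they generate a sublattice of $\Num(Z)$ of rank $b_2+k-4$ and determinant
\[
\pm2^{b_2}\cdot4^{k-4}.
\]
This sublattice has finite index. But $b_2$ is odd, so its determinant is not a square up to sign. This contradiction finishes the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:char}}

In this section, cohomology with finite or $2$-adic coefficients is \'etale cohomology, and $\equiv$ denotes linear equivalence. By Noether's formula, a numerical Godeaux surface $Y$ has $e(Y)=11$ and $b_2(Y)=9$. Its Picard number is at most $9$, so $\mu(Y)\le8$ by the Hodge index theorem.

\subsection{Characteristic different from $2$}

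Suppose that $Y$ contains seven disjoint $(-2)$-curves $C_1,\dots,C_7$, and put $U=Y\setminus\bigcup C_i$. A nonzero class $a\in H^1(U,\FF_2)$ defines a smooth connected double cover $\pi\colon Z_a\to Y$. We have
\[
\pi_*\O_{Z_a}=\O_Y\oplus\O_Y(-L_a),\qquad 2L_a\equiv\sum_{i\in I}C_i,
\]
where $I$ indexes the branch curves and may be empty.

\begin{prop}\label{prop:section}
$H^0(Y,K_Y+L_a)\ne0$ for every $a\ne0$.
\end{prop}

\begin{proof}
Riemann--Roch gives $\chi(-L_a)=1-|I|/4$, so $|I|$ is $0$ or $4$. Since $Z_a$ is connected, $h^0(-L_a)=0$. By Serre duality,
\[
h^0(K_Y+L_a)=1-|I|/4+h^1(-L_a).
\]
It therefore suffices to show that $h^1(-L_a)>0$ when $|I|=4$.

In this case $e(Z_a)=2\cdot11-8=14$. Suppose that $b_1(Z_a)=0$, so that $b_2(Z_a)=12$. Modulo torsion, $H^2(Y,\ZZ_2(1))$ and $H^2(Z_a,\ZZ_2(1))$ are unimodular lattices over the $2$-adic integers. Each of the three curves $C_j$ with $j\notin I$ splits as $C_j'+C_j''$. The pull-back of a basis of the first lattice, together with the three classes $C_j'-C_j''$, has Gram determinant $2^9\cdot4^3$ up to a unit. This has odd valuation, which is impossible in a unimodular lattice of rank $12$.

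Hence the abelian variety $P=\Pic^0(Z_a)_{\mathrm{red}}$ is nonzero. Let $\iota$ be the covering involution. The endomorphism $1+\iota^*$ of $P$ factors, by the norm map, through $\Pic^0(Y)_{\mathrm{red}}=0$. Thus $\iota^*=-1$ on the tangent space $T_0P\subset H^1(Z_a,\O_{Z_a})$. The anti-invariant part $H^1(Y,-L_a)$ is therefore nonzero.
\end{proof}

Let $t=\dim H^1(Y,\FF_2)$. Then $\dim H^2(Y,\FF_2)=9+2t$, so the isotropic subspace spanned by the $C_i$ has dimension at most $4+t$. The Gysin sequence, which is \eqref{eq:gysin} with $U$ in place of $W$, gives
\[
\dim H^1(U,\FF_2)\ge t+7-(4+t)=3.
\]
Choose a subspace $B$ of dimension $3$, and let $U'\to U$ be the corresponding connected \'etale cover of degree $8$.

Let $\Sigma$ be the surface obtained by contracting the $C_i$ to nodes, and let $Z$ be its normalization in $U'$. The tame local fundamental group of a node has order $2$, so $Z$ has at worst nodes. The divisor $K_Z$ is the pull-back of $K_\Sigma$. Hence the minimal resolution of $Z$ is a minimal surface of general type with $K^2=8$. By Proposition~\ref{prop:section}, its geometric genus is
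\[
h^0(U',K_{U'})\ge\sum_{0\ne a\in B}h^0(Y,K_Y+L_a)\ge7.
\]
This violates Noether's inequality $K^2\ge2p_g-4$, which holds for minimal surfaces of general type in every characteristic \cite[Theorem~2.1]{Liedtke}. Thus $\mu(Y)\le6$.

For sharpness we use Frapporti's family \cite[Table~1, A.1.1]{Frapporti}. Its members are complex numerical Godeaux surfaces whose canonical models $(C\times C)/G$ have singularities $2A_1+2A_3$. They therefore contain six disjoint $(-2)$-curves. Here $|G|=32$, and $C\to\PP^1$ is a Galois cover, branched at four arbitrary points, whose group $G^0$ has index two in $G$. Each element of $G$ acts by a pair of elements of $G^0$, possibly followed by the exchange of the factors. Taking rational branch points settles characteristic $0$.

For an odd prime $p$, take algebraic branch points which remain distinct at a place above $p$. Since $p\nmid|G^0|$, the cover has potentially good reduction there \cite[Expos\'e~XIII, \S2]{SGA}. The $G$-action then extends to the self-product of the smooth model of $C$.

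As $|G|$ is invertible on the base, the fixed loci of all subgroups are smooth and proper over it, and taking invariants commutes with reduction. The two fibres therefore have the same stabilizers, the same tangent representations, and the same dimensions of $H^i(\O)^G$. So the quotient in characteristic $p$ again has singularities $2A_1+2A_3$, ample canonical class, $K^2=1$ and $p_g=h^1(\O)=0$. This proves (a).

\subsection{Characteristic $2$}

We construct a numerical Godeaux surface with eight nodes. It is an inseparable double cover of the well-known del Pezzo surface with seven nodes (see \cite[Section~9]{KM}), which we write as
\[
\Sigma=\{w^2=f\}\subset\PP(1,1,1,2),\qquad f=xyz(x+y+z).
\]
The partial derivatives of $f$ are
\[
f_x=yz(y+z),\qquad f_y=xz(x+z),\qquad f_z=xy(x+y).
\]
So $\Sigma$ is singular exactly above the seven points of $\PP^2(\FF_2)$, and above $(0:0:1)$ it has a node. The substitution $x\mapsto x+y$ changes $f$ by the square $y^2z^2$, and $f$ is symmetric. Hence every element of $\mathrm{GL}_3(\FF_2)$ lifts to $\Sigma$, and all seven points are nodes.

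Let $S\to\Sigma$ be the minimal resolution, let $N=N_1+\dots+N_7$ be the exceptional divisor, and let $H$ be the pull-back of a line. Then
\[
K_S=-H,\qquad H^2=2,\qquad \chi(\O_S)=1,\qquad e(S)=10.
\]
The pull-back of a line defined over $\FF_2$ is twice a curve plus the three $N_i$ above its rational points. The three lines of $f_z=0$ cover one rational point three times and each of the others once. Therefore $\operatorname{div}(f_z)+N=2L$ for a divisor $L$ on $S$, and
\[
2L\equiv3H+N,\qquad L^2=1,\qquad K_S\cdot L=-3.
\]

Let $\ell$ and $c$ be general forms in $x,y,z$ of degrees $1$ and $3$. Put $b=w\ell+c\in H^0(S,3H)$, and let $\nu$ be a section defining $N$. Define the double cover $X\to S$, inside the total space of $\O_S(L)$, by
\[
v^2=b\nu.
\]

\begin{lem}
The surface $X$ is smooth above $N$, and all its singular points are nodes.
\end{lem}

\begin{proof}
The section $b$ does not vanish at the nodes of $\Sigma$. This gives the first claim.

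Let $Q\in S\setminus N$, and choose $g\in\{f_x,f_y,f_z\}$ with $g(Q)\ne0$. On $S$ we have
\[
f_xf_z=y^2(w+xz)^2,\qquad f_yf_z=x^2(w+yz)^2.
\]
So $g/f_z$ is a square, and $g\nu$ is the square of a local generator of $\O_S(L)$ at $Q$. Near $Q$, the cover is thus given by $v^2=\psi$, where $\psi=b/g$. It is singular above $Q$ exactly when $d\psi(Q)=0$.

In affine coordinates $s,t$ on $\PP^2$, the surface $S$ is $w^2=f(s,t)$ near $Q$. It carries the derivation $\partial_w$ with $\partial_ww=1$ and $\partial_ws=\partial_wt=0$. We have $\partial_w\psi=\ell/g$, so singular points lie above the line $\ell=0$. Assume that $\ell(Q)=0$, and choose the coordinates so that $t=\ell$.

Suppose first that $f_s(Q)\ne0$. Then $t$ and $w$ are local coordinates at $Q$, and
\[
\partial_t\partial_w\psi(Q)=1/g(Q)\ne0.
\]
If $X$ is singular above $Q$, its projectivized tangent cone is therefore a smooth conic, and the point is a node.

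Only finitely many points above $\ell=0$ have $f_s=0$, because the restriction of $f$ to this line is not a square. These points do not depend on $c$. At such a point $Q$, the functions $s$ and $w$ are local coordinates. Adding to $c$ a cubic which vanishes at $Q$ with nonzero $s$-derivative changes $d\psi(Q)$ by a nonzero multiple of $ds$. Hence $d\psi(Q)\ne0$ for general $c$.
\end{proof}

Let $n$ be the number of nodes of $X$. Let $\tilde Y$ be its minimal resolution, and let $\pi\colon\tilde Y\to S$ be the induced map. Then $\pi^*N_i=2E_i$, where the $E_i$ are disjoint $(-1)$-curves which miss the curves above the nodes. Let $\epsilon\colon\tilde Y\to Y$ contract the $E_i$. From $K_{\tilde Y}\equiv\pi^*(L-H)$ we obtain
\[
\epsilon^*(2K_Y)\equiv\pi^*H.
\]
Thus $K_Y$ is nef and $K_Y^2=1$. Furthermore,
\[
\chi(\O_Y)=2\chi(\O_S)+\tfrac12L\cdot(L+K_S)=1,\qquad p_g(Y)=h^0(S,L-H).
\]

A divisor $D\in|L-H|$ would satisfy $D\cdot N_i=-1$, so it would contain $N$. Then $2(D-N)\in|H-N|$ would give a line through all seven points of $\PP^2(\FF_2)$. There is no such line. Hence $p_g(Y)=h^1(\O_Y)=0$, and $Y$ is a numerical Godeaux surface.

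Finally, $X\to S$ is a universal homeomorphism, so $e(X)=e(S)=10$. Therefore
\[
11=e(Y)=10+n-7.
\]
So $n=8$ and $\mu(Y)=8$. This proves (b).

\section{Proof of Theorem~\ref{thm:D4}}

Suppose that such a configuration exists. Let $C_1,\dots,C_4$ be the four isolated spheres. Let $C_5,C_6,C_7$ be the outer spheres of $D_4$, and let $C_0$ be the central one. Consider the code $\Vn$ of $C_1,\dots,C_7$. By Lemma~\ref{lem:codes}(a), it has dimension at least $3$.

For $x\in\Vn$ the number $C_x\cdot C_0$ is even, so $x_5+x_6+x_7=0$. The projection of $\Vn$ to the last three coordinates thus has rank at most $2$, and its kernel contains a nonzero word $x$. By Lemma~\ref{lem:codes}(c), we have $I_x=\{1,2,3,4\}$ and $\dim\Vn(x)=1$. Proposition~\ref{prop:even}(b), applied to the tree $D_4$, gives
\[
4\le b_2-8+2\le3,
\]
a contradiction.

The minimal symplectic resolution of a symplectic $\QQ$-homology projective plane of type $D_4+4A_1$ would have $b_2=9$. Its canonical class would be characteristic and orthogonal to the exceptional spheres (see \cite[Section~2]{JP}). Hence no such plane exists. By \cite[Theorem~1.4]{JP}, every other symplectic singularity type is realized by a projective surface. This proves the last assertion.

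\end{document}
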